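# Regular Lie groups that are not generated by exponentials, and a sharp barrier for exponential integrators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriegl and Michor asked whether a connected Lie group with an exponential function is generated by its one-parameter subgroups. We show that this fails even for contractible, real analytic, regular Lie groups modelled on Silva spaces. Our examples are dense subgroups of the Butcher group, and they have subgroups of finite index. The obstruction is a coincidence theorem for products of exponentials in SU(2). It also determines the smallest worst-case error of an integrator built from $k$ exponentials. In particular, the best convergence radius of a Magnus-type expansion with $k$ exponentials is exactly $k\pi$.

## Introduction and statement of results

Bogfjellmo and Schmeding [BS16] made the exponentially bounded B-series into a regular Lie group modelled on a Silva space, the *tame Butcher group*. They showed that Euler's method is not an exponential in this group, because its modified vector field diverges. When one exponential does not suffice, the usual remedy is a product of several. This paper determines limits of that remedy, in Lie theory and in numerical analysis.

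We work with Lie groups modelled on locally convex spaces (see Appendix A). Such a group $G$ is *$C^0$-regular* if the equation $y'=\eta.y$, $y(0)=1$, has a $C^1$-solution for each $\eta\in C([0,1],\mathbf L(G))$ and $y(1)$ depends smoothly on $\eta$. It is then regular in the sense of Milnor [Mil84] and has a smooth exponential function.

Kriegl and Michor [KM97, 36.9] ask whether the exponentials generate $G$ when $G$ is connected. They do if $G$ is locally exponential. They also do if $G$ is simple and has a non-zero Lie algebra, since they generate a normal subgroup. This covers Banach–Lie groups and the identity components of diffeomorphism groups of closed manifolds. The general answer is negative.

**Theorem A.** *There are real analytic, $C^0$-regular Lie groups $G$, one modelled on a Silva space and one on a nuclear Fréchet space, which are diffeomorphic to their model spaces and contain an analytic curve $(g_t)_{t\in\mathbb R}$ with $g_0=1$ and the following properties for every $t\ne0$.*

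*(a) The element $g_t$ is not a finite product of exponentials.*

*(b) For each prime $p\ge5$, there is a homomorphism of abstract groups $G\to\mathbb Z/p$ which does not vanish on $g_t$.*

*Both groups can be realised as dense subgroups of the Butcher group in such a way that the inclusions are Lie group morphisms.*

The element $g_t$ is explicit: it is an infinite product $e^{c_1x_1}e^{c_2x_2}\cdots$ of exponentials of free generators. By (b), it is not even a product of elements of divisible subgroups.

The proof of (a) rests on a sharp estimate with a numerical meaning. Let $U(A)=Y(1)$, where $Y'=A(t)Y$ and $Y(0)=1$. Magnus, Fer, commutator-free and Crouch–Grossman methods approximate $U(A)$ by a product $e^{X_1(A)}\cdots e^{X_k(A)}$ (see [IMNZ00]). Give $\mathfrak{su}(2)$ the spectral norm, and give $\mathrm{SU}(2)$ the corresponding spherical distance, with diameter $\pi$. Put
$$E_k(\rho)=\inf_{X_1,\dots,X_k}\ \sup_{\|A\|_\infty\le\rho}\ \operatorname{dist}\big(e^{X_1(A)}\cdots e^{X_k(A)},\,U(A)\big).$$
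Here $A\in C([0,1],\mathfrak{su}(2))$, and the $X_i$ range over *all* continuous $\mathfrak{su}(2)$-valued maps on the ball $\|A\|_\infty\le\rho$.

**Theorem B.** *For all $k\ge1$ and $\rho>0$,*
$$E_k(\rho)=\min\{\pi,\ \max\{0,\ \rho-k\pi\}\}.$$
*The largest convergence radius of a real Magnus-type expansion with $k$ exponentials (Definition 5.1) is $k\pi$.*

Thus no use of commutators, exact integrals or continuous adaptivity improves on $k$ ordinary Magnus steps in the worst case. For $k=1$, the radius $\pi$ is the theorem of Moan and Niesen [MN08] and Casas [Cas07].

For the tame Butcher group itself we obtain a partial result.

**Theorem C.** *Euler's method is not a product of two exponentials in the real or complex tame Butcher group. Nor is it a product of $k$ exponentials whose exponents are independent in the sense of Definition 6.1.*

We do not decide whether the tame Butcher group is generated by its exponentials.

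Let us comment on earlier work. Han and Saluta [HS26] recently found Lie groups with complete model spaces which are not regular, including one without an exponential function. The groups in Theorem A are regular.

The number of exponentials needed to write an element is known to be unbounded for unitary groups of the algebras $C(X,M_n)$ as $X$ varies (Phillips [Phi94]), and for area-preserving diffeomorphisms (Gambaudo and Ghys [GG04]). A Fréchet example of non-generation can be assembled from these results by taking infinite products of path groups, although we have not seen this recorded. The use of high-dimensional parameter spaces to obstruct short factorisations goes back to Thurston and Vaserstein [TV86] and to [Phi94]. In our setting, counting dimensions alone bounds the radius by about $3k\pi/2$. The exact value comes from Lemma 3.2 and a parity argument.

Entire group-like series and their matrix evaluations appear in [LS06, CL16], and groups of series with controlled growth in [DS20]. Our chart is the Dynkin map of renormalisation theory [EGP07].

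## 1 Preliminaries on word series

In this section we introduce the groups of Theorem A and their model spaces. For the algebraic facts see [Reu93].

**Notation 1.1.** Fix letters $x_1,x_2,\dots$ with degrees $d_j\in\mathbb N$ such that there are at most $4^n$ words of degree $n$. For example, $d_j=j$ will do. We consider real or complex formal series $a=\sum_w a_ww$, and write $a_j$ for the homogeneous component of degree $j$.

Let $\Delta$ be the coproduct for which the letters are primitive. Denote by $\widehat G$ the group of group-like series and by $\widehat{\mathfrak g}$ the space of primitive series. The homogeneous components of a primitive series are Lie polynomials. We use four linear operators:

- the dilation $\delta_ta=\sum t^ja_j$;
- the derivation $Da=\sum ja_j$;
- the antipode $S$, which reverses a word of length $m$ and multiplies it by $(-1)^m$, and which inverts group-like series;
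- the Dynkin projection $\operatorname{pr}$ onto $\widehat{\mathfrak g}$, given by $x_{i_1}\cdots x_{i_m}\mapsto\frac1m[x_{i_1},[\dots,x_{i_m}]]$ and $1\mapsto0$.

Let $\eta\colon[0,1]\to\widehat{\mathfrak g}$ have continuous coefficients. The unique solution of $y'=\eta y$, $y(0)=1$, is
$$y_\eta=\sum_{m\ge0}I_m(\eta),\qquad I_m(\eta)(t)=\int_{t>t_1>\dots>t_m>0}\eta(t_1)\cdots\eta(t_m)\,dt_1\cdots dt_m .$$
It takes values in $\widehat G$, since $\Delta y_\eta$ and $y_\eta\otimes y_\eta$ solve the same initial value problem.

**Lemma 1.2.** *The map $\beta(g)=(Dg)g^{-1}$ is a bijection $\widehat G\to\widehat{\mathfrak g}$. Its inverse is $\Gamma(X)=y_{\eta_X}(1)$, where $\eta_X(t)=\sum_jt^{j-1}X_j$.*

*Proof.* The identity $\Delta D=(D\otimes1+1\otimes D)\Delta$ shows that $\beta(g)$ is primitive. Given $X\in\widehat{\mathfrak g}$, the equation $Dg=Xg$ has a unique solution with constant term $1$, by recursion on the degree. The curve $t\mapsto\delta_tg$ solves $y'=\eta_Xy$. Hence $g=\Gamma(X)$, which is group-like. ∎

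**Definition 1.3.** For $R\ge1$, put $\|a\|_R=\sum_w|a_w|R^{\deg w}$. Let $\mathcal E_F$ be the Fréchet space of series for which all these norms are finite. Define weights and norms by
$$\omega_1(R)=e^R,\qquad\omega_{n+1}=\exp(\omega_n^2),\qquad |a|_n=\sup_{R\ge1}\frac{\|a\|_R}{\omega_n(R)} .$$
Let $E_n$ be the Banach space of series with $|a|_n<\infty$, and put $\mathfrak g_n=E_n\cap\widehat{\mathfrak g}$. We form the locally convex inductive limits $\mathcal E_S=\bigcup E_n$ and $\mathfrak g_S=\bigcup\mathfrak g_n$. Finally, put
$$\mathfrak g_F=\mathcal E_F\cap\widehat{\mathfrak g},\qquad G_F=\mathcal E_F\cap\widehat G,\qquad G_S=\mathcal E_S\cap\widehat G .$$

Directly from the definitions,
$$\|ab\|_R\le\|a\|_R\|b\|_R,\qquad\|Sa\|_R=\|a\|_R,\qquad\|Da\|_R\le\|a\|_{2R},\qquad\|\operatorname{pr}a\|_R\le\|a\|_{2R}.\tag{1}$$
We have $\omega_n^2\le\omega_{n+1}$ and, by induction, $\omega_n(2R)\le\omega_{n+1}(R)$. Hence multiplication, $S$, $D$ and $\operatorname{pr}$ are continuous from $E_n$ (or $E_n\times E_n$) to $E_{n+1}$. In particular, $G_F$ and $G_S$ are groups, and $\mathfrak g_S$ is a complemented subspace of $\mathcal E_S$.

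**Lemma 1.4.** *The space $\mathfrak g_S$ is a Silva space, and $\mathfrak g_F$ is a nuclear Fréchet space.*

*Proof.* Since $\|\sum_{j\ge N}a_j\|_R\le2^{-N}\|a\|_{2R}$, we have
$$\Big|\sum_{j\ge N}a_j\Big|_{n+1}\le2^{-N}|a|_n.\tag{2}$$
So the inclusion $\mathfrak g_n\to\mathfrak g_{n+1}$ is a norm limit of finite rank operators, hence compact. The Köthe space $\mathcal E_F$ is nuclear because $\sum_w8^{-\deg w}<\infty$, and $\mathfrak g_F$ is a closed subspace. ∎

**Remark 1.5.** The graded Lie algebra of rooted trees, whose completion is the Lie algebra of the Butcher group, is free on infinitely many homogeneous generators [Foi02, Cha10]. Take these as letters. The number of words of degree $n$ is then the number of forests with $n$ vertices, which is at most $4^n$, and $\widehat G$ is the Butcher group.

The groups $G_S\subseteq G_F$ contain the exponentials of all Lie polynomials, so they are dense in $\widehat G$. Each tree coefficient is a finite linear combination of word coefficients. Therefore the inclusions into $\widehat G$ are Lie group morphisms for the structures constructed next.

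## 2 The Lie group structure and its regularity

We now use $\beta$ as a global chart. Let $(G,\mathfrak g,\mathcal E)$ stand for $(G_S,\mathfrak g_S,\mathcal E_S)$ or $(G_F,\mathfrak g_F,\mathcal E_F)$.

**Theorem 2.1.** *The map $\beta\colon G\to\mathfrak g$ is a bijection and makes $G$ an analytic, $C^0$-regular Lie group. Its Lie algebra identifies with $\mathfrak g$ in such a way that $\exp_G(X)=e^X$.*

*Proof.* It suffices to treat complex scalars, because all maps below restrict to the real forms. We begin with the Silva case. Call a map *controlled* if, for some $c$ and all $n$, it maps the $n$th Banach step holomorphically into the $(n+c)$th step and is bounded on bounded sets. Compositions of controlled maps are controlled.

*Step 1: The solution operator.* Let $\eta\in C([0,1],\mathfrak g_n)$ have norm at most $C$. By (1),
$$\|I_m(\eta)(t)\|_R\le\frac{(C\omega_n(R))^m}{m!}\le2^{-m}e^{2C\omega_n(R)}\le2^{-m}e^{C^2}\omega_{n+1}(R).$$
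Thus $\eta\mapsto y_\eta(1)\in E_{n+1}$ is a series of continuous homogeneous polynomials which converges uniformly on bounded sets. So this map is controlled.

The estimate also shows that $y_\eta$ is bounded in $E_{n+1}$. From $y_\eta(t)=1+\int_0^t\eta y_\eta$ we see that $y_\eta$ is Lipschitz in $E_{n+2}$, and then that it is $C^1$ in $E_{n+3}$.

*Step 2: The chart.* By (2), the map $X\mapsto\eta_X$ is continuous linear from $\mathfrak g_n$ to $C([0,1],\mathfrak g_{n+1})$. Hence $\Gamma$ is controlled. The quadratic map
$$b\colon\mathcal E\to\mathfrak g,\qquad b(a)=\operatorname{pr}\big((Da)\,Sa\big),$$
is controlled and agrees with $\beta$ on $G$. By Lemma 1.2, $\beta\colon G\to\mathfrak g$ is bijective. In this chart the group operations are $(X,Y)\mapsto b(\Gamma(X)\Gamma(Y))$ and $X\mapsto b(S\,\Gamma(X))$. They are controlled, hence holomorphic by A.1.

*Step 3: The Lie algebra.* The inclusion $G\to\mathcal E$ is holomorphic and has the holomorphic left inverse $\beta^{-1}\circ b$. So a curve in $G$ is $C^1$ exactly when it is $C^1$ in $\mathcal E$. The derivative of $\Gamma$ at $0$ is $D^{-1}$, a topological automorphism of $\mathfrak g$. Thus the inclusion identifies $\mathbf L(G)$ with $\mathfrak g$, and the equation $y'=\eta.y$ with $y'=\eta y$.

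*Step 4: Regularity.* By A.1, each $\eta\in C([0,1],\mathfrak g)$ lies in some $C([0,1],\mathfrak g_n)$. By Steps 1 and 3, $y_\eta$ is its evolution in $G$. Constant curves give $\exp_G(X)=e^X$. In the chart, the evolution map is $\eta\mapsto b(y_\eta(1))$, which is controlled. By A.2 and A.3, it is holomorphic on $C([0,1],\mathfrak g)$.

In the Fréchet case, the bound $\|I_m(\eta)(t)\|_R\le\sup_s\|\eta(s)\|_R^m/m!$ shows that $\eta\mapsto y_\eta(1)$ is holomorphic into each of the Banach algebras defining $\mathcal E_F$. By (1), $b$ is a continuous polynomial. Steps 2 to 4 then apply without any inductive limit argument. ∎

## 3 Products of exponentials in SU(2)

This section contains the obstruction. Homology has integer coefficients unless stated otherwise.

**Notation 3.1.** Let $K=\mathrm{SU}(2)\cong S^3$ and $\mathfrak k=\mathfrak{su}(2)\cong\mathbb R^3$. Put
$$m_k\colon\mathfrak k^k\to K,\qquad m_k(v_1,\dots,v_k)=e^{v_1}\cdots e^{v_k},$$
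and let $m_0$ send a point to $1$. Let $B\subseteq\mathfrak k$ be the closed ball of radius $\pi$. For $l\ge1$, let $\Sigma_l$ be the sphere of radius $l\pi$. For $\mathbf l\in\mathbb N^k$, put $\Sigma_{\mathbf l}=\Sigma_{l_1}\times\dots\times\Sigma_{l_k}$ and $|\mathbf l|=\sum l_i$.

The exponential function is constant on $\Sigma_l$, with value $(-1)^l$. It maps the interior of $B$ diffeomorphically onto $K\setminus\{-1\}$. It maps each open shell between consecutive spheres diffeomorphically onto $K\setminus\{\pm1\}$.

The open sets in the next lemma have dimension $3k$, but each exponential contributes only two to the degree of their homology.

**Lemma 3.2.** *Let $O\subseteq K$ be open and contractible. Then $H_j(m_k^{-1}(O))=0$ for $j>2k$. The group $H_{2k}(m_k^{-1}(O))$ is generated by the fundamental classes $[\Sigma_{\mathbf l}]$ with $(-1)^{|\mathbf l|}\in O$.*

*Proof.* We use induction on $k$, for all $O$ at once. For $k=0$ the set is a point or empty, and the claim is clear. Let $k\ge1$, put $M=m_k^{-1}(O)$, and write its points as $(y,v)\in\mathfrak k^{k-1}\times\mathfrak k$.

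*Step 1: Cutting $M$.* Consider the closed two-sided hypersurfaces
$$N_l=M\cap\{|v|=l\pi\}=m_{k-1}^{-1}\big((-1)^lO\big)\times\Sigma_l,\qquad l\ge1 .$$
Their complement is the disjoint union of the open sets $V_0=M\cap\{|v|<\pi\}$ and $V_l=M\cap\{l\pi<|v|<(l+1)\pi\}$, $l\ge1$. The long exact sequence of the pair and the Thom isomorphism give an exact sequence
$$\bigoplus_{l\ge0}H_j(V_l)\to H_j(M)\to\bigoplus_{l\ge1}H_{j-1}(N_l)\xrightarrow{\ \partial\ }\bigoplus_{l\ge0}H_{j-1}(V_l).\tag{3}$$
The map $\partial$ sends a cycle in $N_l$ to the difference of its push-offs into $V_l$ and $V_{l-1}$.

*Step 2: The homology of the pieces.* On the contractible manifold $W=\mathfrak k^{k-1}\times O$, consider the submersion
$$q\colon W\to K,\qquad q(y,g)=m_{k-1}(y)^{-1}g .$$
The fibres $Z_\pm=q^{-1}(\pm1)$ are closed submanifolds of codimension three with trivial normal bundles. Projection to $y$ identifies $Z_\pm$ with $m_{k-1}^{-1}(\pm O)$.

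The map $\Theta(y,v)=(y,m_k(y,v))$ satisfies $q\circ\Theta(y,v)=e^v$. It therefore restricts to diffeomorphisms
$$V_0\cong W\setminus Z_-,\qquad V_l\cong W\setminus(Z_+\cup Z_-)\quad(l\ge1).$$
For a cycle $c$ in $Z_\pm$, let $\operatorname{tb}(c)$ be its product with a small normal two-sphere. Since $W$ is contractible, the Thom isomorphism shows that, for $i\ge2$, the maps
$$\operatorname{tb}\colon H_{i-2}(Z_-)\to H_i(V_0),\qquad\operatorname{tb}\colon H_{i-2}(Z_+)\oplus H_{i-2}(Z_-)\to H_i(V_l)\quad(l\ge1)\tag{4}$$
are isomorphisms.

Choose tubular coordinates $(z,w)$ near $Z_\pm$ in which $q(z,w)=\pm e^w$. Let $z\in Z_{(-1)^l}$, let $n\in\mathfrak k$ be a unit vector, and let $s\in\mathbb R$ be small. There is a unique point of $M$ with $v=(l\pi+s)n$ whose image under $\Theta$ is $(z,sn)$. These points form a collar of $N_l$. Consequently, both push-offs of $c\times[\Sigma_l]$ equal $\operatorname{tb}(c)$ up to sign.

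*Step 3: Conclusion.* Let $j\ge2k$. By induction $H_{j-1}(Z_\pm)=0$. So each class in $H_{j-1}(N_l)$ has the form $c_l\times[\Sigma_l]$ with $c_l\in H_{j-3}(Z_{(-1)^l})$.

Given a non-zero finite sum of such classes, take the largest $l$ with $c_l\ne0$. The $V_l$-component of its image under $\partial$ is $\pm\operatorname{tb}(c_l)$, which is non-zero by (4). Hence $\partial$ is injective.

By (3), $H_j(M)$ is generated by the images of the groups $H_j(V_l)$. By (4) and the description of the push-offs, it is therefore generated by the classes $c\times[\Sigma_l]$ with $c\in H_{j-2}\big(m_{k-1}^{-1}((-1)^lO)\big)$. The induction hypothesis gives both assertions. ∎

**3.3 The loop group.** Let $P$ be the group of continuous paths in $K$ which start at $1$, with pointwise multiplication. For $O\subseteq K$, let $P_O$ consist of the paths ending in $O$. Write $P_g=P_{\{g\}}$ and $\Omega K=P_1$. The space $\Omega K$ is path connected, and by Bott and Samelson [BoS53] its Pontryagin ring is
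$$H_*(\Omega K)=\mathbb Z[\xi],\qquad\deg\xi=2 .$$

Multiplication by a path identifies $H_*(P_g)$ with $\mathbb Z[\xi]$. This does not depend on the path, or on the side on which we multiply, because $\Omega K$ and $P$ are path connected. For the same reason, the maps $P_g\times P_h\to P_{gh}$ induce the product of $\mathbb Z[\xi]$. If $O$ is open and contractible, the end point fibration has a section over $O$. Thus $P_O\cong\Omega K\times O$, and $H_*(P_O)=\mathbb Z[\xi]$ as well.

Define $\lambda\colon\mathfrak k^k\to P$ by $\lambda(v)(t)=m_k(tv)$. For $k=1$, the class $\lambda_*[\Sigma_1]$ is $\pm\xi$, because the exponential function induces a homeomorphism $B/\partial B\to K$. Since $\lambda(lv)=\lambda(v)^l$, we get $\lambda_*[\Sigma_l]=\pm l\xi$. For general $k$, multiplicativity yields
$$\lambda_*[\Sigma_{\mathbf l}]=\pm\,l_1\cdots l_k\,\xi^k.\tag{5}$$

**Theorem 3.4 (Coincidence theorem).** *Let $k\ge1$ and $a\in K$. For every continuous map $X\colon B^k\to\mathfrak k^k$, there is $v\in B^k$ with*
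$$\operatorname{dist}\big(m_k(X(v)),\ a\,m_k(v)\big)\ge\operatorname{dist}(a,1).$$

*Proof.* Put $\delta=\operatorname{dist}(a,1)\le\pi$, and suppose that the left hand side is always less than $\delta$. Then
$$m_k(X(v))=e^{u(v)}\,a\,m_k(v)$$
for a continuous map $u\colon B^k\to\mathfrak k$ with $|u|<\delta$.

On $T=\Sigma_1^k\subseteq B^k$, the map $m_k$ has the constant value $\epsilon=(-1)^k$. Let $O$ be the open ball of radius $\delta$ about $a\epsilon$. It is contractible, it does not contain $\epsilon$, and $X(T)\subseteq m_k^{-1}(O)$. We compute the class $(\lambda\circ X)_*[T]\in H_{2k}(P_O)$ in two ways.

Choose $\alpha\in P_a$ and put $\mu_s(v)(t)=e^{stu(v)}\alpha(t)\,m_k(tv)$. The paths $\lambda(X(v))$ and $\mu_1(v)$ have the same end point. Their quotient is a map from the contractible space $B^k$ to $\Omega K$, so it is homotopic to the constant map $1$. Hence $\lambda\circ X$ and $\mu_1$ are homotopic as maps $T\to P_O$. For $v\in T$ and $0\le s\le1$, the path $\mu_s(v)$ ends at $e^{su(v)}a\epsilon\in O$. Therefore (5) gives
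$$(\lambda\circ X)_*[T]=(\mu_0)_*[T]=\pm\xi^k .$$

On the other hand, Lemma 3.2 writes $X_*[T]$ as an integer combination of classes $[\Sigma_{\mathbf l}]$ with $(-1)^{|\mathbf l|}\ne(-1)^k$. Every such $\mathbf l$ has an even entry. By (5), the class $(\lambda\circ X)_*[T]$ is divisible by $2$ in $\mathbb Z[\xi]$. This is a contradiction. ∎

## 4 The groups are not generated by their exponentials

Let $G$ be the real group $G_S$ or $G_F$. We prove Theorem A for the elements
$$g_t=e^{c_1x_1}e^{c_2x_2}e^{c_3x_3}\cdots,\qquad c_j=\frac{t^{d_j}}{2^j\,d_j!}.$$
The product converges degree by degree and is group-like. We have $\|g_1\|_R\le\exp(e^R)\le\omega_2(R)$, so $g_1\in G$. Moreover $g_t=\delta_tg_1$, and hence $\beta(g_t)=\sum_jt^j\beta(g_1)_j$. Iterating (2) shows that this power series converges in $\mathfrak g$ for all $t$. Thus $(g_t)$ is an analytic curve in $G$ with $g_0=1$. From now on, fix $t\ne0$.

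**4.1 Evaluation.** For $v\in\mathfrak k^N$, substitute $v_j/c_j$ for $x_j$ if $j\le N$, and $0$ for the other letters. If $R\ge1$ bounds all $|v_j/c_j|$, a word $w$ becomes a matrix of norm at most $R^{\deg w}$. So we obtain a continuous algebra homomorphism $\operatorname{ev}_v\colon\mathcal E\to M_2(\mathbb C)$, and $v\mapsto\operatorname{ev}_v(a)$ is continuous for every $a\in\mathcal E$.

This homomorphism maps $\mathfrak g$ into $\mathfrak k$. By Lemma 1.2, it therefore maps $G$ into $K$. Finally, $\operatorname{ev}_v(g_t)=m_N(v)$.

*Proof of Theorem A (a).* Suppose that $g_t=e^{X_1}\cdots e^{X_k}$ with $X_i\in\mathfrak g$. Fix $v_0\in\mathfrak k$ with $e^{v_0}\ne1$. Evaluate at $(v_0,v)\in\mathfrak k^{k+1}$, where $v\in B^k$. We obtain a continuous map $X\colon B^k\to\mathfrak k^k$ with $m_k(X(v))=e^{v_0}m_k(v)$ for all $v$. This contradicts Theorem 3.4. ∎

Part (b) needs one more fact about $K$.

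**Lemma 4.2.** *Let $p\ge5$ be prime. Let $w\colon K^n\to K$ be given by a group word which is a product of $p$th powers and commutators. For $\epsilon\in K$, put*
$$Q_w=\{(z,\gamma)\in K^n\times C([0,1],K):\gamma(0)=w(z),\ \gamma(1)=\epsilon\}.$$
*Then the inclusion of a fibre of $Q_w\to K^n$ is injective on homology with coefficients in $\mathbb F_p$.*

*Proof.* The group $[K^n,K]$ of homotopy classes is nilpotent [Whi78, X.3]. Let $\Lambda$ be the subgroup generated by the coordinate projections, and let $\Lambda=\Lambda_1\supseteq\Lambda_2\supseteq\cdots$ be its lower central series.

The commutator map of $K$ factors through $K\wedge K=S^6$, and $\pi_6(S^3)=\mathbb Z/12$. So the commutators of the generators have order dividing $12$. It follows that $\Lambda_i/\Lambda_{i+1}$ is annihilated by $12$ for all $i\ge2$, and is therefore $p$-divisible.

The class of $w$ is a $p$th power modulo $\Lambda_2$. Suppose that it equals $y^pc$ with $c\in\Lambda_i$ and $i\ge2$. Choose $z\in\Lambda_i$ with $z^p\equiv c$ modulo $\Lambda_{i+1}$. Then $w\equiv(yz)^p$ modulo $\Lambda_{i+1}$. By nilpotency, $w$ is homotopic to $\psi\circ w'$ for some map $w'$, where $\psi(g)=g^p$.

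Consequently $Q_w$ maps to $Q_\psi$, the pull-back of the path fibration along $\psi$, by a map which is a homotopy equivalence on fibres. As $\psi$ has degree $p$, the differential in the Wang sequence of $Q_\psi\to S^3$ is $p$ times that of the path fibration. It vanishes modulo $p$. So the fibre inclusion of $Q_\psi$ is injective on homology modulo $p$, and the same follows for $Q_w$. ∎

*Proof of Theorem A (b).* The quotient of $G$ by the subgroup generated by $p$th powers and commutators is an $\mathbb F_p$-vector space. It suffices to show that $g_t$ has non-zero image in it.

Suppose instead that $g_t=w(a_1,\dots,a_n)$, with $a_i\in G$ and $w$ as in Lemma 4.2. Choose $N$ with $2N>3n$. Evaluation gives a continuous map $u\colon B^N\to K^n$ with $w\circ u=m_N$.

Put $T=\Sigma_1^N$ and $\epsilon=(-1)^N$. For $0\le s\le1$, define
$$h_s\colon T\to Q_w,\qquad h_s(v)=\Big(u(sv),\ \tau\mapsto m_N\big((s+\tau(1-s))v\big)\Big).$$
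The map $h_0$ is $\lambda|_T$ followed by the inclusion of the fibre over $u(0)$. By (5) and Lemma 4.2, $(h_0)_*[T]\ne0$ in $H_{2N}(Q_w;\mathbb F_p)$.

For $s=1$ the paths are constant, so $h_1$ factors through $w^{-1}(\epsilon)$. This is a compact real algebraic set of dimension at most $3n<2N$. Hence $(h_1)_*[T]=0$, a contradiction. ∎

Together with Lemma 1.4, Remark 1.5 and Theorem 2.1, this proves Theorem A.

## 5 The barrier for exponential integrators

We now apply the coincidence theorem to the equation $Y'=A(t)Y$.

**Definition 5.1.** A *real Magnus-type expansion with $k$ exponentials* consists of $k$ series
$$X_i(A)=\sum_{n\ge1}\int_{[0,1]^n}[A(t_1),[\dots,A(t_n)]]\,d\kappa_{i,n}(t_1,\dots,t_n),\qquad1\le i\le k,$$
where the $\kappa_{i,n}$ are finite real Borel measures. Its *radius* is the supremum of all $\rho$ with the following property. For every continuous function $A$ with values in complex square matrices and $\|A\|_\infty<\rho$ in the spectral norm, the series converge and $U(A)=e^{X_1(A)}\cdots e^{X_k(A)}$.

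*Proof of Theorem B.* *Step 1: Upper bound for $E_k$.* The transition matrix over an interval $J$ has distance at most $\rho|J|$ from $1$. If $\rho|J|<\pi$, its principal logarithm is thus a continuous function of $A$.

For $\rho<k\pi$, we use $k$ equal intervals and obtain an exact formula. For $\rho\ge k\pi$, we use $k$ consecutive intervals of length $h<\pi/\rho$ and ignore the rest of $[0,1]$. The error is at most $\rho(1-kh)$, which tends to $\rho-k\pi$ as $h\to\pi/\rho$. The bound $E_k\le\pi$ is trivial.

*Step 2: Lower bound for $E_k$.* Let $\rho>k\pi$, and take $0<\delta\le\pi$ with $\delta+k\pi<\rho$. There are continuous functions $\varphi_0,\dots,\varphi_k\ge0$ on $[0,1]$ with integral $1$ such that

- their supports are disjoint intervals, ordered from right to left;
- $\delta\varphi_0<\rho$, and $\pi\varphi_j<\rho$ for $j\ge1$.

Indeed, this only requires intervals of lengths slightly greater than $\delta/\rho$ and $\pi/\rho$.

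Fix $v_0\in\mathfrak k$ with $|v_0|=\delta$. For $v\in B^k$, put $A_v=\sum_{j=0}^k\varphi_jv_j$. Then $\|A_v\|_\infty<\rho$ and $U(A_v)=e^{v_0}m_k(v)$. By Theorem 3.4, any continuous exponents have error at least $\delta$ for some $A_v$. Taking the supremum over $\delta$ proves the formula for $E_k(\rho)$.

*Step 3: The radius.* The Magnus series on an interval $J$ converges to a logarithm of the transition matrix whenever $\int_J\|A\|<\pi$ [MN08, Cas07]. So $k$ equal Magnus steps give an expansion of radius at least $k\pi$.

Suppose that some expansion has radius greater than $k\pi$. Choose $\rho$ strictly between these two numbers, and take $\varphi_j$ as in Step 2. Allow $v_0,\dots,v_k$ to be arbitrary complex $2\times2$ matrices. Then $X_i(\sum\varphi_jv_j)$ is a series of homogeneous polynomials. It converges pointwise on the open set where $\|\sum\varphi_jv_j\|_\infty<\rho$. By Hartogs' theorem [Har06], such a series converges locally uniformly on that set.

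Hence $v\mapsto X_i(A_v)$ is continuous on $B^k$. Its values lie in $\mathfrak k$, because the measures are real. This contradicts Theorem 3.4. ∎

**Remark 5.2.** Continuity of the exponents is essential, since a discontinuous branch of the logarithm gives an exact formula with one exponential. The lower bound uses continuity only on a family of $3k$ real parameters. Expansions with complex measures are not covered by Theorem B.

## 6 Products of exponentials in the tame Butcher group

We use the conventions of [BS16]. The complex tame Butcher group $\mathcal B$ consists of the tree maps $a$ with $a(\emptyset)=1$ and $|a(\tau)|\le CL^{|\tau|}$ for some constants $C,L$. Its Lie algebra consists of the maps which obey such a bound and vanish on $\emptyset$. The product is
$$(a\cdot b)(\tau)=\sum_{s\in\mathrm{OST}(\tau)}b(s_\tau)\,a(\tau\setminus s),\tag{6}$$
where $s$ runs over the empty subtree and the subtrees containing the root. Euler's method is the element with value $1$ on the one-node tree $\bullet$ and value $0$ on all larger trees.

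Restriction to trees with at most $n$ vertices maps $\mathcal B$ onto a simply connected nilpotent complex Lie group $N_n$. This group has global coordinates $y(\tau)$, $1\le|\tau|\le n$, and its identity is the origin.

**Definition 6.1.** Elements $X_1,\dots,X_k\in\mathbf L(\mathcal B)$ are *independent* if, for some $n$, their images in $\mathbf L(N_n)$ are linearly independent modulo $[\mathfrak h,\mathfrak h]$. Here $\mathfrak h$ is the complex Lie algebra generated by these images.

*Proof of Theorem C.* It suffices to work in the complex group.

*Step 1: A cocycle.* Fix $n$. For an exponentially bounded tree map $b$, define a linear functional on the polynomials on $N_n$ by
$$q_b\big(y(\tau_1)\cdots y(\tau_m)\big)=b([\tau_1,\dots,\tau_m]),\qquad q_b(1)=b(\bullet).$$
The bracket joins the trees to a new root. By the exponential bound and Cauchy's estimates, $q_b$ extends continuously to all entire functions on $N_n$. For Euler's method, $q_b(\phi)=\phi(0)$.

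Write $\ell_a(y)=a\cdot y$. Apply (6) to $[\tau_1,\dots,\tau_m]$ and separate the term of the empty subtree. This gives
$$q_{a\cdot b}(\phi)=q_a(\phi)+q_b(\phi\circ\ell_a)$$
for monomials $\phi$, and hence for polynomials. Differentiating along a one-parameter group yields
$$q_{\exp X}(\phi)=\int_0^1q_X(\phi\circ\ell_{\exp sX})\,ds .$$
Let $a_i=\exp X_1\cdots\exp X_i$, and let $a_0$ be the identity. Then
$$q_{a_k}(\phi)=\sum_{i=1}^k\int_0^1q_{X_i}\big(\phi\circ\ell_{a_{i-1}\cdot\exp sX_i}\big)\,ds.\tag{7}$$
By density, (7) holds for all entire functions $\phi$.

*Step 2: A simultaneous resonance.* Let $X_1,\dots,X_k$ be independent, with $n$ and $\mathfrak h$ as in Definition 6.1. Put $H=\exp\mathfrak h\subseteq N_n$. By independence, there is a holomorphic character $\chi$ of $H$ with $\chi(\exp sX_i)=e^{2\pi\sqrt{-1}\,s}$ for every $i$.

A Malcev basis through $\mathfrak h$ gives an $H$-equivariant biholomorphism $N_n\cong H\times\mathbb C^r$ (cf. [CG90, §1.2]). Hence $\chi$ extends to an entire function $\phi$ on $N_n$ with $\phi(h\cdot y)=\chi(h)\phi(y)$ and $\phi(0)=1$.

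For this $\phi$, each integrand in (7) is a constant multiple of $e^{2\pi\sqrt{-1}\,s}$. Thus $q_{a_k}(\phi)=0\ne\phi(0)$, and $a_k$ is not Euler's method.

*Step 3: Two factors.* Suppose that $X_1,X_2$ are linearly independent. Then so are their images in $\mathbf L(N_n)$ for large $n$. A nilpotent Lie algebra with one-dimensional abelianisation is one-dimensional, so $X_1,X_2$ are independent and Step 2 applies.

If $X_1,X_2$ are linearly dependent, the product is a single exponential $\exp X$. This is either the identity or covered by Step 2 with $k=1$. ∎

The case $k=1$ recovers the corresponding result of [BS16, Section 5] without Bernoulli numbers. Products of three or more exponentials with dependent exponents remain open.

## Appendix A: Calculus on inductive limits

Differentiability is understood in the sense of Bastiani, as in [BS16, Appendix A]. A map of real spaces is real analytic if it extends holomorphically to a neighbourhood in the complexification. We use three known results. In each of them, $E$ is the Hausdorff locally convex inductive limit of Banach spaces $E_1\subseteq E_2\subseteq\cdots$.

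**A.1** (see [Glö11, Propositions 4.4 and 4.5]). Suppose that the inclusions are compact, so that $E$ is a Silva space. Then each compact subset of $E$ is a compact subset of some $E_n$, and $E\times E$ is the Silva space with steps $E_n\times E_n$. A map from $E$ to a locally convex space is holomorphic if its restriction to each $E_n$ is.

**A.2** ([Muj83]). The natural map $\varinjlim C([0,1],E_n)\to C([0,1],E)$ is a topological embedding. For a Silva space it is therefore an isomorphism, by A.1.

**A.3** ([Dah10, Theorem A]). Suppose that the inclusions have norm at most $1$. Let $r>0$, and let $U$ be the union of the open $r$-balls about $0$ in the spaces $E_n$. A map from $U$ to a locally convex space is holomorphic if it is holomorphic and bounded on each of these balls.
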